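\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pc}{\mathsf c}

\title[Chapman--Kolmogorov equations for the continuous dual Hahn process]{A short proof of the Chapman--Kolmogorov equations for the continuous dual Hahn process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bryc's theorem that the orthogonality measures of the continuous dual Hahn polynomials satisfy the Chapman--Kolmogorov equations at all real times. The proof rests on one identity, which describes the shift of a parameter by one. It uses no hypergeometric series, connection coefficients or explicit formulas for the measures.
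\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Markov kernels that one obtains by inserting two times and a location into the parameters of the continuous dual Hahn orthogonality measure. Such kernels were used by Bryc \cite{Bryc-beta} to build quadratic harnesses, and by Corwin and Knizel \cite{CK} to describe stationary measures of the open KPZ equation. Signed and complex versions occur in the recent work of Himwich and Wang \cite{HW}. In \cite{Bryc-beta,CK}, consistency of the kernels is checked from explicit formulas on a restricted time domain. The main theorem of \cite{Bryc} establishes it for all real times, and our aim is to simplify the proof of that theorem.

The argument in \cite{Bryc} follows the plan of Bryc and Weso{\l}owski \cite{BW05,BW10}, in which martingale polynomials show that the two sides of the Chapman--Kolmogorov equation have the same moments. It has three separate ingredients. The martingale property comes from the connection coefficients between two families of orthogonal polynomials. Determinacy of the moment problem comes from the asymptotics of the orthonormal and the numerator polynomials. The supports are read, case by case, from the explicit orthogonality measures in \cite{KS}.

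We keep the plan, but we do not ask the martingale polynomials to be orthogonal. We work with the products
\begin{equation}\label{phi}
\phi_n(y|\alpha)=\prod_{j=0}^{n-1}\bigl(y+(\alpha+j)^2\bigr),\qquad n=0,1,\dots,
\end{equation}
which serve as an auxiliary basis in the proof of \cite[Lemma 3.7]{Bryc}. Multiplication of the orthogonality measure by $y+\alpha^2$ replaces its parameter $\alpha$ by $\alpha+1$, up to a constant factor. As an identity for moments this is known: it is the recurrence for the Dumont--Foata polynomials, see Gessel and Zeng \cite[Sections 2 and 4]{GZ}. Our observation is that it replaces nearly all of the three ingredients. It shows that the products \eqref{phi} are martingale polynomials, it bounds the moments well enough for Carleman's criterion, and it removes the negative atoms one at a time. One $2\times2$ determinant then completes the information about the supports. The equation for the marginal laws is a special case of the equation for the kernels.

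Section \ref{Sec:poly} derives the properties of the orthogonality measures from the three step recurrence. Section \ref{Sec:trans} defines the kernels and the marginal laws and proves the Chapman--Kolmogorov equations, Theorem \ref{Thm:CK}, in the full generality of \cite{Bryc}. The only results that we quote are classical facts about the moment problem.

\section{Continuous dual Hahn polynomials}\label{Sec:poly}

\subsection{The theorems of Stieltjes and Carleman}
All polynomials below are real. A positive measure $\nu$ with finite moments \emph{represents} a linear functional $L$ if $L[f]=\int f\,\dd\nu$ for every polynomial $f$.

\begin{theorem}\label{Thm:SC}
Let $L$ be a linear functional on polynomials in $y$ with $L[1]=1$, and let $r\in\RR$.
\begin{enumerate}[(i)]
\item If $L[q^2]\ge0$ and $L[(y-r)q^2]\ge0$ for all polynomials $q$, then some probability measure on $[r,\infty)$ represents $L$.
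\item If a measure $\nu$ on $[r,\infty)$ represents $L$, and $\int|y|^n\,\nu(\dd y)\le (Kn^2)^n$ for some $K$ and all $n\ge1$, then no other measure on $\RR$ represents $L$.
\end{enumerate}
\end{theorem}

Up to a translation, part (i) is the theorem of Stieltjes \cite[Theorem 3.12]{Schmudgen}. Part (ii) is Carleman's criterion for a half-line, in the form that gives uniqueness on the whole line; see \cite[Proposition 1.5 and Theorem 3.3]{Simon}.

\subsection{The recurrence and the shift of a parameter}
Let $\alpha$ be real, and let $\beta,\gamma$ be real or complex conjugate. Put
\begin{equation}\label{AC}
A_n=(n+\alpha+\beta)(n+\alpha+\gamma),\qquad C_n=n(n-1+\beta+\gamma).
\end{equation}
The monic continuous dual Hahn polynomials $p_n=p_n(y|\alpha,\beta,\gamma)$ are given by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
(y+\alpha^2)p_n=p_{n+1}+(A_n+C_n)p_n+A_{n-1}C_np_{n-1},\qquad n\ge0,
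\end{equation}
see \cite[Section 1.3]{KS}. In this section $\beta,\gamma$ are fixed. Note that replacing $\alpha$ by $\alpha+1$ turns $A_n$ into $A_{n+1}$ and does not change $C_n$.

Define a linear functional $L_\alpha$ by $L_\alpha[p_n]=\delta_{n,0}$. By \eqref{rec} and induction on $k$, we have $L_\alpha[y^kp_n]=0$ for $k<n$, and then $L_\alpha[y^np_n]=A_{n-1}C_nL_\alpha[y^{n-1}p_{n-1}]$. Hence
\begin{equation}\label{ortho}
L_\alpha[p_mp_n]=\delta_{m,n}h_n,\qquad h_n=\prod_{j=0}^{n-1}A_jC_{j+1}.
\end{equation}
So a probability measure makes the polynomials $p_n$ orthogonal if and only if it represents $L_\alpha$.

The next lemma is the identity mentioned in the introduction. We prove it by the classical computation with kernel polynomials, compare \cite[Chapter I]{Chihara}.

\begin{lemma}\label{Lem:shift}
For every polynomial $f$,
\begin{equation}\label{shift}
L_\alpha[(y+\alpha^2)f]=A_0L_{\alpha+1}[f].
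\end{equation}
Consequently,
\begin{equation}\label{moments}
L_\alpha[\phi_n(y|\alpha)]=A_0A_1\cdots A_{n-1},\qquad n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_{-1}=0$ and $r_n=p_{n+1}+A_np_n$ for $n\ge0$. Recurrence \eqref{rec} says that $(y+\alpha^2)p_n=r_n+C_nr_{n-1}$. Therefore $r_0=y+\alpha^2$ and
\[
(y+\alpha^2)r_n=r_{n+1}+(A_n+C_{n+1})r_n+A_nC_nr_{n-1}.
\]
By \eqref{AC} we have $A_n+C_{n+1}-\alpha^2=A_{n+1}+C_n-(\alpha+1)^2$, so this is recurrence \eqref{rec} with parameter $\alpha+1$. Thus $r_n=(y+\alpha^2)p_n(y|\alpha+1,\beta,\gamma)$. For $f=p_n(y|\alpha+1,\beta,\gamma)$, both sides of \eqref{shift} are therefore equal to $A_0\delta_{n,0}$, and these polynomials form a basis. Formula \eqref{moments} follows by iteration, since $\phi_n(y|\alpha)=(y+\alpha^2)\phi_{n-1}(y|\alpha+1)$.
\end{proof}

\subsection{Orthogonality measures}
We call the triple $(\alpha,\beta,\gamma)$ \emph{admissible} if
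\[
\beta+\gamma\ge0\quad\text{and}\quad A_0A_1\cdots A_n\ge0\ \text{ for all } n\ge0.
\]
For such a triple all $h_n$ are nonnegative, so $L_\alpha[q^2]\ge0$ for every polynomial $q$. Moreover, either $A_0=0$, or $A_0>0$ and $(\alpha+1,\beta,\gamma)$ is again admissible.

\begin{proposition}\label{Prop:nu}
If $(\alpha,\beta,\gamma)$ is admissible, then the polynomials $p_n$ have a unique orthogonality probability measure $\nu(\dd y|\alpha,\beta,\gamma)$ on $\RR$. It is concentrated on $[-\alpha^2,\infty)$, and for $m\ge1$,
\begin{equation}\label{peel}
\phi_m(y|\alpha)\,\nu(\dd y|\alpha,\beta,\gamma)=A_0\cdots A_{m-1}\,\nu(\dd y|\alpha+m,\beta,\gamma),
\end{equation}
where the right hand side means the zero measure if $A_0\cdots A_{m-1}=0$.
\end{proposition}

\begin{proof}
We have $L_\alpha[q^2]\ge0$ and $L_\alpha[(y+\alpha^2)q^2]=A_0L_{\alpha+1}[q^2]\ge0$. By Theorem \ref{Thm:SC}(i), some probability measure $\nu$ on $[-\alpha^2,\infty)$ represents $L_\alpha$.

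Choose $K$ such that $|A_j|\le Kn^2$ and $\alpha^2+(\alpha+j)^2\le Kn^2$ whenever $0\le j<n$. Then
\[
|y|^n\le\phi_n(y|\alpha)+2(Kn^2)^n,\qquad y\ge-\alpha^2.
\]
Indeed, $y^n\le\phi_n(y|\alpha)$ for $y\ge0$, while on $[-\alpha^2,0]$ both $|y|^n$ and $|\phi_n(y|\alpha)|$ are at most $(Kn^2)^n$. Now \eqref{moments} gives $\int|y|^n\,\nu(\dd y)\le3(Kn^2)^n$, and uniqueness follows from Theorem \ref{Thm:SC}(ii).

The measure $(y+\alpha^2)\nu(\dd y)$ is nonnegative and has mass $A_0$, so it vanishes if $A_0=0$. If $A_0>0$, then by \eqref{shift} it represents $A_0L_{\alpha+1}$, and by uniqueness it equals $A_0\,\nu(\dd y|\alpha+1,\beta,\gamma)$. Iteration gives \eqref{peel}.
\end{proof}

We also need a condition that excludes mass on the negative axis. The proof is a chain sequence argument in the manner of Wall and Wetzel, compare \cite[Chapters III and IV]{Chihara}.

\begin{lemma}\label{Lem:pos}
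If $\alpha\ge0$, $\beta+\gamma\ge0$ and $\beta\gamma\ge0$, then $(\alpha,\beta,\gamma)$ is admissible and $\nu(\dd y|\alpha,\beta,\gamma)$ is concentrated on $[0,\infty)$.
\end{lemma}

\begin{proof}
The triple is admissible because $A_n=(n+\alpha)(n+\alpha+\beta+\gamma)+\beta\gamma\ge0$. The nonnegative numbers
\[
A_n'=(n+\alpha)(n+\beta+\gamma)+\beta\gamma,\qquad C_n'=n(n-1+\alpha+\beta+\gamma)
\]
satisfy $C_0'=0$ and
\[
A_n'+C_n'=A_n+C_n-\alpha^2,\qquad A_n'C_{n+1}'-A_nC_{n+1}=(n+1)\alpha\beta\gamma.
\]
For a polynomial $q=\sum_n\xi_np_n$, formulas \eqref{rec} and \eqref{ortho} give
\[
L_\alpha[yq^2]=\sum_{n\ge0}\bigl(A_n'h_n\,\xi_n^2+2h_{n+1}\,\xi_n\xi_{n+1}+C_{n+1}'h_{n+1}\,\xi_{n+1}^2\bigr).
\]
Each summand is a quadratic form in two variables, with nonnegative diagonal entries and with determinant $(n+1)\alpha\beta\gamma\,h_nh_{n+1}\ge0$. So $L_\alpha[yq^2]\ge0$, and the claim follows from Theorem \ref{Thm:SC}(i) and the uniqueness in Proposition \ref{Prop:nu}.
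\end{proof}

\section{Transition probabilities and marginal laws}\label{Sec:trans}

The definitions in this section are those of \cite[Section 3]{Bryc}. Fix $\pc\in\RR$. The state space at time $s\in\RR$ is the closed set
\begin{equation}\label{Es}
E_s=\begin{cases}
[-(\pc-s)^2,\infty), & s\le\pc,\\
\{-(\pc-s+N)^2:\ N=0,1,\dots,\ N<s-\pc\}\cup[0,\infty), & s>\pc.
\end{cases}
\end{equation}
For $s<t$, the transition probabilities are
\begin{equation}\label{kernel}
\pp_{s,t}(x,\dd y)=\begin{cases}
\nu(\dd y|\pc-t,\ t-s-\sqrt{-x},\ t-s+\sqrt{-x}), & x\in E_s,\\
\delta_{-(\pc-t)^2}(\dd y), & x\notin E_s,
\end{cases}
\end{equation}
where $\sqrt{-x}=\mathrm i\sqrt x$ for $x>0$. The triple in the first line of \eqref{kernel} has
\begin{equation}\label{param}
\alpha=\pc-t,\qquad \beta+\gamma=2(t-s),\qquad \beta\gamma=x+(t-s)^2,\qquad A_n=x+(\pc-s+n)^2.
\end{equation}

\begin{proposition}\label{Prop:kernel}
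For all real $s<t$, formula \eqref{kernel} defines a Markov kernel. If $x\in E_s$, then $\pp_{s,t}(x,E_t)=1$ and
\begin{equation}\label{mart}
\int_\RR\phi_n(y|\pc-t)\,\pp_{s,t}(x,\dd y)=\phi_n(x|\pc-s),\qquad n\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in E_s$. If $x=-(\pc-s+N)^2$ with $0\le N<s-\pc$ is an isolated point of $E_s$, then $A_0,\dots,A_{N-1}>0$ and $A_N=0$. Otherwise all $A_n$ are nonnegative. In both cases the triple is admissible, so Proposition \ref{Prop:nu} applies. Since $A_0\cdots A_{n-1}=\phi_n(x|\pc-s)$, formula \eqref{mart} is \eqref{moments}.

In particular, for $x\in E_s$ the moments of $\pp_{s,t}(x,\cdot)$ are polynomials in $x$. They determine the measure, so by the method of moments $x\mapsto\pp_{s,t}(x,\cdot)$ is weakly continuous on $E_s$. This map is constant outside $E_s$, hence it is measurable.

It remains to show that $\pp_{s,t}(x,E_t)=1$. For $t\le\pc$ we have $E_t=[-\alpha^2,\infty)$, so this is part of Proposition \ref{Prop:nu}. For $t>\pc$, put $m=\lceil t-\pc\rceil$. Then $E_t$ consists of $[0,\infty)$ and the zeros of $\phi_m(\cdot|\alpha)$, so it suffices to check that the right hand side of \eqref{peel} gives no mass to $(-\infty,0)$. If $x$ is an isolated point of $E_s$, that side vanishes, because $A_N=0$ and $N<m$. Otherwise either $x\ge0$, or $s\le\pc<t$ and $x\ge-(\pc-s)^2$. Then $\beta\gamma=x+(t-s)^2>0$, and since $\alpha+m\ge0$, Lemma \ref{Lem:pos} applies to $(\alpha+m,\beta,\gamma)$.
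\end{proof}

\subsection*{Marginal laws}
The marginal laws depend on two more parameters $\pa,\pb$.

\begin{assumption}\label{Ass}
Either $\pa,\pb$ are real with $\pb\ge\pa>-\pc$, or $\pa$ is not real and $\pb=\bar\pa$.
\end{assumption}

Put $\tau=-(\pa+\pb)/2$ and $x_\tau=-(\pa-\pb)^2/4$. The marginal laws are
\begin{equation}\label{marg}
\pp_t(\dd y|\pa,\pb,\pc)=\nu(\dd y|\pc-t,\pa+t,\pb+t),\qquad t\ge\tau.
\end{equation}
These are transition probabilities from the point $x_\tau$. To see this, we first check that $x_\tau\in E_\tau$. In the complex case $x_\tau>0$. In the real case $\pc-\tau>0$ and $x_\tau+(\pc-\tau)^2=(\pa+\pc)(\pb+\pc)>0$.

Next, $\pa+t$ and $\pb+t$ are the two numbers $t-\tau\pm\sqrt{-x_\tau}$, so the triple in \eqref{marg} satisfies \eqref{param} with $s=\tau$ and $x=x_\tau$. It is admissible for $t>\tau$, and also for $t=\tau$, because $A_n$ does not depend on $t$. For $t=\tau$ we have $p_1=y-x_\tau$ and $L_\alpha[p_1^2]=A_0C_1=0$. Thus the measures \eqref{marg} are well defined, and
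\begin{equation}\label{start}
\pp_\tau(\cdot|\pa,\pb,\pc)=\delta_{x_\tau},\qquad
\pp_t(\cdot|\pa,\pb,\pc)=\pp_{\tau,t}(x_\tau,\cdot)\quad\text{for } t>\tau.
\end{equation}

\begin{theorem}[{Bryc \cite[Theorem 3.5]{Bryc}}]\label{Thm:CK}
Let $\pc\in\RR$, and let $U\subset\RR$ be a Borel set.
\begin{enumerate}[(i)]
\item For all real $s<t<u$ and all $x\in\RR$,
\begin{equation}\label{CK1}
\int_\RR\pp_{s,t}(x,\dd y)\,\pp_{t,u}(y,U)=\pp_{s,u}(x,U).
\end{equation}
\item Under Assumption \ref{Ass}, for all $t>s\ge-(\pa+\pb)/2$,
\begin{equation}\label{CK2}
\int_\RR\pp_s(\dd x|\pa,\pb,\pc)\,\pp_{s,t}(x,U)=\pp_t(U|\pa,\pb,\pc).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The point $x_*=-(\pc-s)^2$ belongs to $E_s$ and has $A_0=0$. So \eqref{peel} with $m=1$ gives $\pp_{s,v}(x_*,\cdot)=\delta_{-(\pc-v)^2}$ for every $v>s$. Replacing a point $x\notin E_s$ by $x_*$ therefore changes neither side of \eqref{CK1}, and we may assume that $x\in E_s$.

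Denote the left hand side of \eqref{CK1} by $\mu(U)$. By Proposition \ref{Prop:kernel}, the integral may be restricted to $y\in E_t$, where the moments of $\pp_{t,u}(y,\cdot)$ are polynomials in $y$. Tonelli's theorem, applied to even powers, shows that $\mu$ has all moments. Using Fubini's theorem and then \eqref{mart} twice, we get
\[
\int_\RR\phi_n(z|\pc-u)\,\mu(\dd z)=\int_{E_t}\phi_n(y|\pc-t)\,\pp_{s,t}(x,\dd y)=\phi_n(x|\pc-s),\qquad n\ge0.
\]
By \eqref{mart}, the measure $\pp_{s,u}(x,\cdot)$ gives the same integrals. The polynomials $\phi_n(\cdot|\pc-u)$ form a basis, so $\mu=\pp_{s,u}(x,\cdot)$ by the uniqueness in Proposition \ref{Prop:nu}.

(ii) For $s=\tau$, equation \eqref{CK2} is \eqref{start}. For $s>\tau$, formula \eqref{start} turns it into \eqref{CK1} for the times $\tau<s<t$ and the point $x_\tau$.
\end{proof}

\begin{remark}
Matysiak observed that the orthogonality measure in \eqref{kernel} exists also for some $x\notin E_s$, see \cite[Remark 3.3]{Bryc}. Our proof covers these points too. By \eqref{ortho} and Proposition \ref{Prop:nu}, the measure exists exactly when $x$ belongs to
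\[
\widehat E_s=\{x\in\RR:\ \phi_n(x|\pc-s)\ge0\text{ for all } n\}.
\]
It is then concentrated on $\widehat E_t$, because the measures \eqref{peel} are nonnegative, and it satisfies \eqref{mart}. So \eqref{CK1} remains true when $\widehat E_s$ replaces $E_s$ in \eqref{kernel}. This version does not need Lemma \ref{Lem:pos}.
\end{remark}

\end{document}
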